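\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Ro}{\mathcal{R}_0}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Epidemic networks with waning immunity:\\ passivity and global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the endemic equilibrium of the multigroup SEIRS and SIRS models is globally asymptotically stable whenever the basic reproduction number exceeds one. The result holds for any irreducible contact network, any rates of loss of immunity and any disease-induced mortality. The proof is decentralized: we show that each group, viewed as a system driven by its force of infection, is passive about every positive equilibrium, and we give the storage function explicitly. Transmission may occur from any of the three non-susceptible stages, and three is the largest number of stages for which such a theorem can hold. The same storage function handles arbitrary bounded transmission delays and saturating incidence. In particular, it settles the global convergence problem for the SIRS model with distributed delays.
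\end{abstract}

\section{Introduction}

Many endemic infections confer only temporary immunity and circulate in populations made up of groups with different contact patterns. The basic descriptions of this situation are the multigroup SIRS and SEIRS models. A central question about them is whether the infection always settles at a constant level when the basic reproduction number $\Ro$ exceeds one, or whether waning immunity and heterogeneous mixing can together sustain recurrent outbreaks.

The answer is known at the two extremes. Without immunity, global stability of the endemic equilibrium was proved by Lajmanovich and Yorke~\cite{LY}. Local stability results for multigroup models with immunity go back to~\cite{HT,Thieme}, and for permanent immunity the global problem was solved by Guo, Li and Shuai~\cite{GLS06,GLS08}. Temporary immunity has proved harder. Even for a single SEIRS group, global stability was a conjecture of Liu, Hethcote and Levin~\cite{LHL}. It was obtained for small or large rates of loss of immunity in~\cite{LMV} and then in general in~\cite{CY,LL}, by compound matrix methods tailored to systems of low dimension. For multigroup SIRS models, Muroya, Enatsu and Kuniya~\cite{MEK} (see also~\cite{MK}) proved global stability under additional conditions that restrict the loss of immunity. A restriction of the same kind appears in~\cite{NEM}, where it gives a partial answer to the open problem of global stability for one SIRS group with distributed delays. To the best of our knowledge, the unrestricted problem has remained open for the multigroup SIRS model, the multigroup SEIRS model and the delayed SIRS model.

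In this paper we solve all three problems. We adopt the approach that Kasis, Devane and Lestas~\cite{KDL} developed for frequency control in power networks. There, every bus is treated as an input/output system, equilibria are described through static characteristics, and stability of an arbitrary network follows from a passivity property of each bus about its equilibrium. A key point in~\cite{KDL} is that passivity is required only of the combined dynamics at a bus, so that a non-passive component can be compensated by another one. Here the groups play the role of buses and the force of infection plays the role of frequency. The return of recovered individuals to the susceptible class is the troublesome component. We show that it is always compensated by the rest of the group, and that the resulting inequality holds on the whole positive state space.

The storage function we construct contains the classical Volterra terms (e.g.~\cite{KW}), and the weights with which the groups are summed are those of~\cite{GLS06,GLS08}. The new part is the passivity inequality for a group with waning immunity. It rests on a suitably chosen average of the infectious and recovered classes, on a comparison of growth rates along the chain of stages, and on a reweighted population size that absorbs disease-induced mortality.

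Sections~\ref{sec:not} and~\ref{sec:pre} fix notation and define passivity. Section~\ref{sec:prob} describes the model and its equilibria. The main results are stated in Section~\ref{sec:main} and proved in Appendix~A. Section~\ref{sec:disc} compares them with earlier work and shows that the number of stages cannot be increased. Section~\ref{sec:ex} gives two examples and Section~\ref{sec:conc} concludes. Appendix~B treats delayed and saturating transmission.

\section{Notation}\label{sec:not}

A dot denotes differentiation in time, and a star marks an equilibrium value. A vector is positive if all its entries are. A nonnegative square matrix is irreducible if the directed graph of its positive entries is strongly connected; in dimension one we require the entry to be positive. Throughout,
\[
\Phi(w)=w-1-\log w,\qquad w>0 .
\]
This function is strictly convex and nonnegative, it vanishes only at $w=1$, and its sublevel sets are compact subsets of $(0,\infty)$.

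\section{Preliminaries}\label{sec:pre}

We consider systems with a positive state $\xi$, a positive scalar input $\lambda$ and a positive scalar output $o$. Suppose that the constant input $\lambda^*$ has an associated positive equilibrium $\xi^*$ with output $o^*$.

\begin{definition}\label{def:pass}
The system is \emph{passive} about this equilibrium if there are continuous nonnegative functions $V$ (the storage) and $W$ (the dissipation) of the state, with $V(\xi^*)=0$, such that along every positive solution with continuous positive input, $V$ is continuously differentiable in time and
\begin{equation}\label{eq:passdef}
\dot V\le \Phi(\lambda/\lambda^*)-\Phi(o/o^*)-W .
\end{equation}
\end{definition}

This is dissipativity in the sense of Willems~\cite{Willems}. To second order about the equilibrium, the supply rate in~\eqref{eq:passdef} is half the squared relative deviation of the input minus that of the output. Definition~\ref{def:pass} is thus a version, for positive signals, of passivity in scattering form.

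We call $g$ a \emph{lag} of $f$ if $\kappa\dot g=f-g$ for some $\kappa>0$. In that case $g$ remains in any interval containing its initial value and the values of $f$, and $g\to1$ whenever $f\to1$. If $f$ and $g$ are positive, direct differentiation gives
\begin{equation}\label{eq:lag}
\kappa\ddt\Phi(g)=\Phi(f)-\Phi(g)-\Phi(f/g).
\end{equation}
We also use Barbalat's lemma~\cite{Khalil}: a uniformly continuous function whose integral over $[t_0,t]$ has a finite limit as $t\to\infty$ tends to zero.

\section{Problem formulation}\label{sec:prob}

\subsection{Network model}

The population consists of finitely many groups, indexed by $i$ or $j$. The susceptible, exposed, infectious and recovered individuals of group $i$ evolve according to
\begin{subequations}\label{eq:group}
\begin{align}
\dot S_i&=\mu_iN_i-\mu_iS_i-\lambda_iS_i+\gamma_iR_i,\\
\dot E_i&=\lambda_iS_i-(\mu_i+\alpha_i^E+\sigma_i)E_i,\label{eq:E}\\
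\dot I_i&=\sigma_iE_i-(\mu_i+\alpha_i^I+\delta_i)I_i,\label{eq:I}\\
\dot R_i&=\delta_iI_i-(\mu_i+\alpha_i^R+\gamma_i)R_i .
\end{align}
\end{subequations}
Here $N_i$ is the size of the group in the absence of disease, $\mu_i$ is the natural death rate, and $\alpha_i^E,\alpha_i^I,\alpha_i^R$ are excess death rates. The rates of progression, recovery and loss of immunity are $\sigma_i$, $\delta_i$ and $\gamma_i$. We call~\eqref{eq:group} an \emph{SEIRS group}. We also allow \emph{SIRS groups}, in which $E_i$ and~\eqref{eq:E} are absent and $\sigma_iE_i$ in~\eqref{eq:I} is replaced by $\lambda_iS_i$. A network may contain groups of both types.

The groups are coupled through the forces of infection
\begin{equation}\label{eq:net}
\lambda_i=\sum_j\big(\beta^E_{ij}E_j+\beta^I_{ij}I_j+\beta^R_{ij}R_j\big),
\end{equation}
where all coefficients are nonnegative and $\beta^E_{ij}=0$ if $j$ is an SIRS group. The classical models have $\beta^E=\beta^R=0$. Only nonnegative solutions are considered.

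\begin{assumption}\label{as:group}
In every group, $N_i,\sigma_i,\delta_i>0$ and $\mu_i,\gamma_i,\alpha_i^E,\alpha_i^I,\alpha_i^R\ge0$. If $\mu_i=0$, the group is \emph{closed}: its excess death rates are zero, $\gamma_i>0$, and its state is restricted to the invariant set on which the compartments sum to $N_i$.
\end{assumption}

\begin{assumption}\label{as:net}
The matrix $\beta^E+\beta^I+\beta^R$ is irreducible.
\end{assumption}

\subsection{Equilibrium analysis}

We omit the index when a single group is under consideration. Put
\[
\tau_E=\frac1{\mu+\alpha^E+\sigma},\qquad
\tau_I=\frac1{\mu+\alpha^I+\delta},\qquad
\tau_R=\frac1{\mu+\alpha^R+\gamma},
\]
and
\[
h^E=\tau_E,\qquad h^I=\sigma\tau_E\tau_I,\qquad h^R=\delta\tau_Rh^I,\qquad \theta=\gamma h^R .
\]
For an SIRS group we instead set $\tau_E=h^E=0$ and $h^I=\tau_I$. The number $\theta\in[0,1]$ is the probability that a newly infected individual eventually becomes susceptible again. Let $\ell=(1-\theta)/\mu$ if $\mu>0$, and $\ell=h^E+h^I+h^R$ if $\mu=0$. In both cases $\ell>0$.

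For each constant input $\lambda^*>0$, the group has exactly one equilibrium. It is given by the static characteristic
\begin{equation}\label{eq:char}
J^*=\frac{N\lambda^*}{1+\ell\lambda^*},\qquad
(S^*,E^*,I^*,R^*)=J^*\big(1/\lambda^*,\,h^E,\,h^I,\,h^R\big),
\end{equation}
where $J^*=\lambda^*S^*$ is the incidence. An equilibrium of the network is called \emph{endemic} if $\lambda^*\neq0$. By~\eqref{eq:net} and~\eqref{eq:char}, endemic equilibria correspond to nonzero nonnegative solutions of
\begin{equation}\label{eq:fix}
\lambda_i^*=\sum_jK_{ij}\frac{\lambda_j^*}{1+\ell_j\lambda_j^*},\qquad
K_{ij}=\big(\beta^E_{ij}h^E_j+\beta^I_{ij}h^I_j+\beta^R_{ij}h^R_j\big)N_j .
\end{equation}
The basic reproduction number $\Ro$ is the spectral radius of $K$, which is similar to the next generation matrix~\cite{vdDW}. We are concerned with the case $\Ro>1$.

\subsection{Combined dynamics of a group}

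Fix $\lambda^*>0$ and measure each variable relative to its value in~\eqref{eq:char}:
\[
u=\frac{\lambda}{\lambda^*},\quad x=\frac S{S^*},\quad e=\frac E{E^*},\quad y=\frac I{I^*},\quad z=\frac R{R^*},\quad q=ux .
\]
With $\tau_S=1/\lambda^*$ and $b=\mu/\lambda^*$, the group dynamics become
\begin{subequations}\label{eq:norm}
\begin{gather}
\tau_S\dot x=1-q+\theta(z-1)-b(x-1),\label{eq:x}\\
\tau_E\dot e=q-e,\qquad \tau_I\dot y=e-y,\qquad \tau_R\dot z=y-z.\label{eq:chain}
\end{gather}
\end{subequations}
For an SIRS group we define $e=q$, omit the first equation of~\eqref{eq:chain}, and read $\tau_E\Phi(e)$ as zero. In both cases we regard~\eqref{eq:norm} as a system with input $u$ and output $e$.

\section{Main results}\label{sec:main}

Our first result concerns one group in isolation. The second deduces the behavior of an arbitrary network from it. Both are proved in Appendix~A.

\begin{theorem}[Passivity]\label{th:pass}
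Every group satisfying Assumption~\ref{as:group} is passive about its equilibrium for every $\lambda^*>0$, that is,
\begin{equation}\label{eq:pass}
\dot V\le\Phi(u)-\Phi(e)-W .
\end{equation}
The storage can be chosen so that $V\ge\tau_S\Phi(x)+\tau_E\Phi(e)$, and the dissipation so that $W=0$ implies $x=1$ and $\theta(z-1)=0$.
\end{theorem}

\begin{remark}
The functions $V$ and $W$ are given in~\eqref{eq:VW}. They depend only on the parameters of the group and on $\lambda^*$.
\end{remark}

\begin{theorem}[Global stability]\label{th:main}
Let Assumptions~\ref{as:group} and~\ref{as:net} hold and let $\Ro>1$. Then the network~\eqref{eq:group}--\eqref{eq:net} has exactly one endemic equilibrium. It is Lyapunov stable, and it attracts every solution along which $\lambda$ is not identically zero.
\end{theorem}

In the classical models, irreducibility implies that $\lambda$ is not identically zero as soon as some exposed or infectious individuals are present. We therefore obtain the following.

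\begin{corollary}[Multigroup SEIRS and SIRS models]\label{cor}
Let Assumption~\ref{as:group} hold, let $\lambda_i=\sum_j\beta_{ij}I_j$ with $\beta$ irreducible, and let $\Ro>1$. Then the endemic equilibrium is globally asymptotically stable in the set of states with $\sum_j(E_j+I_j)>0$.
\end{corollary}

\section{Discussion}\label{sec:disc}

We first explain where waning immunity enters. Define
\begin{equation}\label{eq:F}
F(x,z)=\log x+\frac zx-z=\Phi(z/x)-\Phi(z)=\Phi(1/x)+(z-1)\Big(\frac1x-1\Big).
\end{equation}
Multiplying~\eqref{eq:x} by $1-1/x$ and using $\Phi(u)-\Phi(q)=u-q+\log x$ gives
\begin{equation}\label{eq:Sid}
\tau_S\ddt\Phi(x)=\Phi(u)-\Phi(q)-(1-\theta)\Phi(1/x)-\theta F(x,z)-b\frac{(x-1)^2}{x}.
\end{equation}
For permanent immunity, $\theta=0$, and~\eqref{eq:Sid} together with~\eqref{eq:lag} recovers the argument of~\cite{GLS06,GLS08}. For $\theta>0$ the term $F$ has no sign, since $F(z,z)=-\Phi(z)$.

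The conditions in~\cite{MEK,NEM} are of the type $\gamma R^*\le\mu S^*$, which in our notation is $\theta\le b$. They allow $F$ to be controlled with the help of the last term of~\eqref{eq:Sid}, which comes from demographic turnover. Such a condition never holds in a closed group. If immunity lasts one year, life lasts seventy years and $R^*=S^*$, it fails by a factor of seventy. Our proof discards the last term of~\eqref{eq:Sid} altogether and controls $F$ through the population balance.

Since transmission may occur from any stage, the names of the compartments are immaterial in Theorem~\ref{th:main}. For example, the choice $\beta^I=\beta^R=0$ gives an SIRS model with two consecutive recovered classes. For a single group, it is known that the endemic equilibrium of such cyclic models is locally stable with at most three non-susceptible stages and can be unstable with four~\cite{HSV,RT}. Theorem~\ref{th:main} makes the first statement global and extends it to networks. The second statement shows that the number of stages in the theorem is optimal.

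For completeness we verify an instance of this instability. Consider a closed group with stages $S\to X_1\to X_2\to X_3\to X_4\to S$ and $\lambda=\beta X_1$. Let the exit rates of $X_1,\dots,X_4$ be $d,1,1,1$, and choose $\beta$ so that $\lambda^*=4/d$. Linearizing the analogue of~\eqref{eq:norm} gives the characteristic equation $s^2/4+s/d+1-(1+s)^{-3}=0$. Its nonzero roots satisfy
\[
(s+4/d)(1+s)^3+4(s^2+3s+3)=0 .
\]
As $d\to\infty$ the left side tends to $s^4+3s^3+7s^2+13s+12$, whose Routh array has first column $1,\,3,\,\tfrac83,\,-\tfrac12,\,12$. Hence two roots have positive real part for all large $d$.

\section{Two examples}\label{sec:ex}

For a closed SIRS group, adding $\tau_I\Phi(y)$ to the storage in~\eqref{eq:VW} and multiplying by $J^*$ gives
\[
S^*\Phi\Big(\frac S{S^*}\Big)+I^*\Phi\Big(\frac I{I^*}\Big)+\frac{I^*}{N}\,R^*\Phi\Big(\frac R{R^*}\Big).
\]
This differs from the function used for permanent immunity only by its last term, whose coefficient contains the equilibrium prevalence $I^*/N$.

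For a closed SEIRS group with $\sigma=\delta=\gamma=\lambda^*=1$, the state satisfies $x+e+y+z=4$ and the storage is
\[
V=\Phi(x)+\Phi(e)+\frac34\,\Phi\Big(\frac{y+2z}{3}\Big)
+\frac32\log\frac{(e+2y)(y+2z)}{9\,e^{1/3}\,y\,z^{2/3}} .
\]
If this group is isolated, with $\lambda=4I/N$, then $\Ro=4$ and $V+\Phi(y)$ is a global Lyapunov function. The same $V$ serves in every network in which the group has equilibrium force of infection $1$.

\section{Conclusion}\label{sec:conc}

We have shown that SEIRS and SIRS groups are passive about all their positive equilibria. It follows that a network of such groups with $\Ro>1$ converges to its endemic equilibrium, whatever the contact structure and the rates of loss of immunity. Sustained oscillations therefore require a mechanism outside this model, such as seasonal forcing or additional stages. Our analysis does not cover vaccination, migration between groups, or incidence normalized by a time-varying population size. Finding storage functions in those settings is a natural next step.

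\section*{Appendix A\\ Proofs of the main results}

We begin with three lemmas. The first is a pointwise lower bound for $F$.

\begin{lemma}\label{lem:point}
Let $x,z,m>0$, $0\le p<1$, $px<1$ and $C\ge\max\{1,z/m\}$. Then
\[
D(x,z,m):=F(x,z)+C\,\Phi(m/z)-\Big(1-\frac1m\Big)\big(1-px-(1-p)z\big)\ge0,
\]
with equality only if $x=z=m=1$.
\end{lemma}

\emph{Proof:}
Put $r=m/z$. We first note that
\begin{equation}\label{eq:rr}
C\Phi(r)\ge\Phi(1/r),\quad\text{with equality only if } r=1 .
\end{equation}
Indeed, for $r>1$ we have $\Phi(r)-\Phi(1/r)=r-1/r-2\log r>0$. For $r<1$ we have $C\ge1/r$ and $\Phi(r)-r\Phi(1/r)=2(r-1)-(1+r)\log r>0$.

Keep $x,z,m,C$ fixed and write $D_p$ for the expression in the lemma. It is affine in $p$, and $0\le p<p_1:=\min\{1,1/x\}$. It therefore suffices to show that $D_{p_1}\ge0$, and that $D_0\ge0$ with equality only if $x=z=m=1$.

At $p=0$ we have $-\Phi(z)-(1-1/m)(1-z)=\log z+1/m-1/r=\Phi(1/m)-\Phi(1/r)$. Hence
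\[
D_0=\Phi(z/x)+\Phi(1/m)+\big[C\Phi(r)-\Phi(1/r)\big],
\]
and the claim about $D_0$ follows from~\eqref{eq:rr}.

If $x\ge1$, then $p_1=1/x$ and $1-p_1x-(1-p_1)z=-(1-1/x)z$. Thus
\[
D_{p_1}=\log x-\frac1r\Big(1-\frac1x\Big)+C\Phi(r)
=\Phi\Big(\frac1{rx}\Big)+\big[C\Phi(r)-\Phi(1/r)\big]\ge0 .
\]

If $x<1$, then $p_1=1$ and
\[
D_1=\log x+(1-x)\Big(\frac zx+\frac1m-1\Big)+C\Phi(r).
\]
Applying $w\ge1+\log w$ to $z/x$ and to $1/m$ gives $z/x+1/m\ge2-\log x-\log r$. Since $C\ge1$, we obtain
\[
D_1\ge x\log x-x+r-(2-x)\log r\ \ge\ x\log x+2-2x-(2-x)\log(2-x),
\]
where the second step minimizes over $r$, the minimum being at $r=2-x$. The last expression vanishes at $x=1$ and has derivative $\log\big(x(2-x)\big)\le0$. It is therefore nonnegative on $(0,1]$.
\hfill$\blacksquare$

The second lemma shows that a lag reduces the fluctuations of the growth rate, up to a total derivative.

\begin{lemma}\label{lem:lag}
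Let $f,g$ be positive $C^1$ functions with $\kappa\dot g=f-g$. Let $0<\tau<\kappa$, and suppose that $1+\tau\dot f/f>0$. Put $\vartheta=\tau/\kappa$ and
\[
G_\kappa(f,g)=\frac{\tau}{1-\vartheta}\log\frac{\vartheta f+(1-\vartheta)g}{f^{\vartheta}g^{1-\vartheta}} .
\]
Then $G_\kappa\ge0$, $G_\kappa(1,1)=0$, $1+\tau\dot g/g>0$, and
\[
\Phi\Big(1+\tau\frac{\dot f}f\Big)\ge\Phi\Big(1+\tau\frac{\dot g}g\Big)+\ddt G_\kappa(f,g).
\]
\end{lemma}

\emph{Proof:}
Nonnegativity is the weighted arithmetic--geometric mean inequality. Let $\rho=f/g$ and $r=1+\tau\dot g/g=1-\vartheta+\vartheta\rho>0$. The tangent line to $\Phi$ at $r$ gives
\[
\Phi\Big(1+\tau\frac{\dot f}f\Big)\ge\Phi(r)+\tau\Big(1-\frac1r\Big)\frac{\dot\rho}{\rho}.
\]
Now $G_\kappa=\frac{\tau}{1-\vartheta}(\log r-\vartheta\log\rho)$, and
\[
\frac{d}{d\rho}(\log r-\vartheta\log\rho)=\frac\vartheta r-\frac\vartheta\rho=\frac{1-\vartheta}{\rho}\Big(1-\frac1r\Big).
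\]
So the last term in the tangent inequality equals $\ddt G_\kappa$.
\hfill$\blacksquare$

The third lemma supplies a balance law. Functions of the total population were already used in the Lyapunov functions of~\cite{NEM,MEK}. Here the compartments are reweighted so that the balance matches the remainder produced by Lemma~\ref{lem:point}.

\begin{lemma}\label{lem:pop}
Let $\gamma>0$. There are constants $\nu\ge0$, $p,p_I,p_R>0$ and $p_E\ge0$, with $p+p_E+p_I+p_R=1$, such that
\[
n=px+p_Ee+p_Iy+p_Rz,\qquad v=p_Ee+p_Iy+(p+p_R)z
\]
satisfy
\begin{equation}\label{eq:n}
\dot n=-\mu(n-1)-\nu(v-1).
\end{equation}
In a closed group, $\nu=0$ and $n\equiv1$. In an SIRS group, $p_E=0$. In an SEIRS group, $p_E>0$ and
\begin{equation}\label{eq:small}
\frac{p_E\tau_I}{p_E+p_I}<\min\{\tau_E,\tau_I\}.
\end{equation}
\end{lemma}

\emph{Proof:}
Consider an SEIRS group. Let $A_E=\sigma+\alpha^E$, $A_I=\delta+\alpha^I$, $A_R=\gamma+\alpha^R$, and let $\bar\nu>0$ be the least of these three numbers. For $0\le\nu\le\bar\nu$ define
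\[
w_I=\frac{A_E-\nu}{\sigma},\qquad w_R=w_I\,\frac{A_I-\nu}{\delta},\qquad
\psi(\nu)=w_R(A_R-\nu)-\gamma-\nu\frac{S^*}{R^*}.
\]
The function $\psi$ is continuous and strictly decreasing, with $\psi(0)\ge0>\psi(\bar\nu)$. Let $\nu\in[0,\bar\nu)$ be its zero, so that $w_I,w_R>0$. By~\eqref{eq:group}, the weighted population $T=S+E+w_II+w_RR$ satisfies
\begin{align*}
\dot T&=\mu N-\mu T-(A_E-w_I\sigma)E-(w_IA_I-w_R\delta)I-(w_RA_R-\gamma)R\\
&=\mu N-\mu T-\nu\big(E+w_II+w_RR+S^*z\big).
\end{align*}
Set $(p,p_E,p_I,p_R)=(S^*,E^*,w_II^*,w_RR^*)/T^*$. Then $n=T/T^*$ and the last bracket equals $T^*v$. At equilibrium $\mu N=(\mu+\nu)T^*$, so~\eqref{eq:n} follows. In a closed group $\psi(0)=0$, whence $\nu=0$, $w_I=w_R=1$ and $T\equiv N$.

Since $I^*/E^*=\sigma\tau_I$, we have $p_I/p_E=(A_E-\nu)\tau_I$. Therefore
\[
\frac{p_E+p_I}{p_E\tau_I}=\mu+A_I+A_E-\nu .
\]
This exceeds $1/\tau_E=\mu+A_E$ and $1/\tau_I=\mu+A_I$, because $\nu<\bar\nu$. Hence~\eqref{eq:small} holds.

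For an SIRS group, the first part of the proof applies with $E$ deleted, $w_I=1$ and $\bar\nu=\min\{A_I,A_R\}$.
\hfill$\blacksquare$

\medskip
\emph{Proof of Theorem~\ref{th:pass}:}
Let $V_0=\tau_S\Phi(x)+\tau_E\Phi(e)$. From~\eqref{eq:Sid} and~\eqref{eq:lag},
\begin{equation}\label{eq:V0}
\dot V_0\le\Phi(u)-\Phi(e)-(1-\theta)\Phi(1/x)-\theta\big[F(x,z)+\Phi(q/e)\big].
\end{equation}
Here we have dropped the nonpositive terms $-b(x-1)^2/x$ and $-(1-\theta)\Phi(q/e)$. The inequality also holds for an SIRS group, where $e=q$. If $\theta=0$, we take $V=V_0$ and $W=\Phi(1/x)$, and the proof is complete.

Assume from now on that $\theta>0$, or equivalently $\gamma>0$. We show in four steps that the bracket in~\eqref{eq:V0} is bounded below by a total derivative plus a nonnegative term.

\emph{Step 1: an average of $y$ and $z$.} With the constants of Lemma~\ref{lem:pop}, define
\[
c=p_E\tau_I+(p_E+p_I)\tau_R,\qquad a=\frac{p_E\tau_I}{c}\in[0,1),\qquad m=ay+(1-a)z,\qquad \tau=a\tau_R .
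\]
By~\eqref{eq:chain},
\begin{equation}\label{eq:m}
c\,\dot m=p_E(e-y)+(p_E+p_I)(y-z)=v-z=n-px-(1-p)z,
\end{equation}
and $m=z+\tau\dot z$.

\emph{Step 2: comparison of growth rates.} We claim that there are a constant $C\ge1/(1-a)$ and a smooth function $U\ge0$ of the state, vanishing at the equilibrium, such that
\begin{equation}\label{eq:U}
\Phi(q/e)\ge C\,\Phi(m/z)+\dot U .
\end{equation}
For an SIRS group we have $a=0$ and $m=z$, and we take $C=1$ and $U=0$.

For an SEIRS group, $0<\tau<\tau_R$ and $\tau/(1-a)=p_E\tau_I/(p_E+p_I)$. By~\eqref{eq:small}, $\tau<\tau_I$ and $C:=\tau_E/\tau>1/(1-a)$. Moreover $1+\tau\dot e/e=(1-1/C)+(1/C)\,q/e$ is positive. Convexity of $\Phi$, followed by two applications of Lemma~\ref{lem:lag}, gives
\begin{align*}
\frac1C\,\Phi(q/e)\ge\Phi\Big(1+\tau\frac{\dot e}e\Big)
&\ge\Phi\Big(1+\tau\frac{\dot y}y\Big)+\ddt G_{\tau_I}(e,y)\\
&\ge\Phi(m/z)+\ddt\big[G_{\tau_I}(e,y)+G_{\tau_R}(y,z)\big].
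\end{align*}
Thus~\eqref{eq:U} holds with $U=C\,[G_{\tau_I}(e,y)+G_{\tau_R}(y,z)]$.

\emph{Step 3: the population term.} Let $L=1+p/p_R$ and
\[
Q(n)=\begin{cases}
\Phi(n)/\nu, & \nu>0,\\
\big(L|n-1|+|\log n|\big)/\mu, & \nu=0<\mu,\\
0, & \mu=0 .
\end{cases}
\]
We claim that
\begin{equation}\label{eq:Q}
\dot Q\le\Big(\frac1n-1\Big)(v-1).
\end{equation}
In the first case, \eqref{eq:n} gives $\dot Q=(1/n-1)(v-1)-\mu(n-1)^2/(\nu n)$. In the second case, $n-1$ is a constant multiple of $\exp(-\mu t)$. So $Q$ is smooth in time and $\dot Q=-|n-1|(Ln+1)/n$, and the claim follows from $0\le v\le Ln$. In the third case $n\equiv1$ and both sides vanish.

\emph{Step 4: assembly.} We have $0<p<1$, $px/n<1$ and $z/m\le1/(1-a)\le C$. Lemma~\ref{lem:point} therefore shows that
\[
\hat D:=D(x/n,\,z/n,\,m/n)\ge0,
\]
with equality only if $x=z=m=n$. By~\eqref{eq:F}, $F(x,z)=F(x/n,z/n)+F(n,z)$. The definition of $D$ and~\eqref{eq:m} then give
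\begin{align*}
F(x,z)+C\Phi(m/z)
&=\hat D+\Big(\frac1n-\frac1m\Big)(v-z)+\Phi(1/n)+(z-1)\Big(\frac1n-1\Big)\\
&=\hat D+\Phi(1/n)+\Big(1-\frac1m\Big)c\,\dot m+\Big(\frac1n-1\Big)(v-1).
\end{align*}
Combining this with~\eqref{eq:U} and~\eqref{eq:Q} yields
\[
F(x,z)+\Phi(q/e)\ge\hat D+\Phi(1/n)+\ddt\big[c\,\Phi(m)+U+Q\big].
\]
In view of~\eqref{eq:V0}, inequality~\eqref{eq:pass} holds with
\begin{equation}\label{eq:VW}
\begin{aligned}
V&=\tau_S\Phi(x)+\tau_E\Phi(e)+\theta\big[c\,\Phi(m)+U+Q\big],\\
W&=(1-\theta)\Phi(1/x)+\theta\big[\hat D+\Phi(1/n)\big].
\end{aligned}
\end{equation}
Both are continuous functions of the state, all their terms are nonnegative, and $V$ vanishes at the equilibrium. Finally, $W=0$ forces $n=1$ and $\hat D=0$, and hence $x=z=1$.
\hfill$\blacksquare$

\medskip
\emph{Proof of Theorem~\ref{th:main}:}
\emph{Existence.} The right side of~\eqref{eq:fix} defines a continuous, bounded, order-preserving map $\Psi$ of the nonnegative orthant. The matrix $K$ is irreducible, so it has a positive eigenvector $\zeta$ with eigenvalue $\Ro>1$. Then $\Psi(\varepsilon\zeta)\ge\varepsilon\zeta$ for small $\varepsilon>0$, and the iterates of $\varepsilon\zeta$ increase to a positive fixed point $\lambda^*$. We normalize every group about the corresponding equilibrium.

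\emph{Positivity.} The total size $T_i$ of group $i$ satisfies $\dot T_i\le\mu_i(N_i-T_i)$. Nonnegative solutions are therefore bounded and defined for all $t\ge0$. All per capita outflow rates are bounded, so a compartment that is positive at some time stays positive.

We have $S_i(t)>0$ for $t>0$. This is clear if $\mu_i>0$. In a closed group it holds because some compartment is initially positive and $\gamma_i>0$. Consequently, if $\lambda_i(t_1)>0$, then all compartments of group $i$ are positive for $t>t_1$. By Assumption~\ref{as:net} this property spreads to every group. Hence, unless $\lambda\equiv0$, all compartments and all $\lambda_i$ are positive on some interval $[t_0,\infty)$.

\emph{Lyapunov function.} For $X\in\{E,I,R\}$ let $P^X_{ij}=\beta^X_{ij}X_j^*/\lambda_i^*$. The matrix $P=P^E+P^I+P^R$ is stochastic and irreducible. Let $\pi$ be its positive stationary distribution, and set $\pi_j^X=\sum_i\pi_iP^X_{ij}$, so that $\pi^E_j+\pi^I_j+\pi^R_j=\pi_j$. Equation~\eqref{eq:net} reads
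\[
u_i=\sum_j\big(P^E_{ij}e_j+P^I_{ij}y_j+P^R_{ij}z_j\big).
\]
Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\sum_i\pi_i\Phi(u_i)\le\Sigma:=\sum_j\big[\pi_j^E\Phi(e_j)+\pi^I_j\Phi(y_j)+\pi^R_j\Phi(z_j)\big].
\end{equation}
With $V_j$ and $W_j$ from Theorem~\ref{th:pass}, define
\[
\mathcal V=\sum_j\Big[\pi_jV_j+(\pi_j^I+\pi_j^R)\,\tau_{I,j}\Phi(y_j)+\pi_j^R\,\tau_{R,j}\Phi(z_j)\Big].
\]
By~\eqref{eq:lag}, $\tau_{I,j}\ddt\Phi(y_j)\le\Phi(e_j)-\Phi(y_j)$ and $\tau_{R,j}\ddt\Phi(z_j)\le\Phi(y_j)-\Phi(z_j)$. Together with~\eqref{eq:pass} and~\eqref{eq:jensen}, this gives
\begin{equation}\label{eq:Vdot}
\dot{\mathcal V}\le\sum_i\pi_i\Phi(u_i)-\Sigma-\sum_j\pi_jW_j\le-\sum_j\pi_jW_j .
\end{equation}

\emph{Stability.} The function $\mathcal V$ dominates a positive multiple of $\Phi(x_j)$ for every group. It also dominates a positive multiple of $\Phi(e_j)$ for every SEIRS group, and of $\Phi(y_j)$ for every SIRS group, since there $\pi^E_j=0$. The remaining coordinates are obtained from these by one or two lags. As $\mathcal V$ is continuous, vanishes at the equilibrium and is nonincreasing, the equilibrium is Lyapunov stable. For the same reasons, every solution that is positive on $[t_0,\infty)$ remains there in a compact set of positive states.

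\emph{Convergence.} Along such a solution the state has a bounded derivative. Hence the state, the inputs $u_j$ and the functions $W_j$ are uniformly continuous in time. By~\eqref{eq:Vdot} each $W_j$ is integrable, so $W_j\to0$ by Barbalat's lemma. Compactness and Theorem~\ref{th:pass} give $x_j\to1$ and $\theta_j(z_j-1)\to0$.

The right side of~\eqref{eq:x} is uniformly continuous in time, so a second application of Barbalat's lemma gives $\dot x_j\to0$. Equation~\eqref{eq:x} then shows that $q_j\to1$, and~\eqref{eq:chain} shows that $e_j,y_j,z_j\to1$. Thus the solution converges to the equilibrium. Applying this to the constant solution at any endemic equilibrium proves uniqueness.
\hfill$\blacksquare$

\section*{Appendix B\\ Extension to delayed and saturating transmission}

Theorem~\ref{th:pass} holds for arbitrary inputs, so the coupling can be changed without revisiting the groups. We replace~\eqref{eq:net} by
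\begin{equation}\label{eq:delay}
\lambda_i(t)=\sum_j\sum_{X\in\{E,I,R\}}\beta^X_{ij}\int_{[0,\bar s]}\varphi^X_{ij}\big(X_j(t-s)\big)\,d\eta^X_{ij}(s),
\end{equation}
with continuous nonnegative initial histories on $[-\bar s,0]$, where $\bar s<\infty$. Terms with $X=E$ are omitted when $j$ is an SIRS group.

\begin{assumption}\label{as:delay}
Each $\eta^X_{ij}$ is a probability measure on $[0,\bar s]$. Each $\varphi=\varphi^X_{ij}$ is locally Lipschitz and nondecreasing on $[0,\infty)$, the ratio $\varphi(w)/w$ is nonincreasing, and $\varphi(w)/w\to1$ as $w\downarrow0$.
\end{assumption}

\begin{theorem}\label{th:delay}
Let Assumptions~\ref{as:group}--\ref{as:delay} hold, and let the spectral radius $\Ro$ of the matrix $K$ in~\eqref{eq:fix} exceed one. Then the network~\eqref{eq:group}, \eqref{eq:delay} has exactly one endemic equilibrium. It attracts every solution along which $\lambda$ is not identically zero on $[0,\infty)$.
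\end{theorem}

\emph{Proof:}
Substituting~\eqref{eq:char} into~\eqref{eq:delay} again gives a continuous, bounded, order-preserving map $\Psi$, with $\Psi(\varepsilon\zeta)/\varepsilon\to K\zeta$ as $\varepsilon\downarrow0$. A positive equilibrium therefore exists, as before. The arguments for boundedness and positivity are unchanged, except that positivity may take a time $\bar s$ to pass from one group to the next. Choose $t_0\ge\bar s$ so that all compartments are positive on $[t_0-\bar s,\infty)$.

Now let $P^X_{ij}=\beta^X_{ij}\varphi^X_{ij}(X_j^*)/\lambda_i^*$. The sum of these three matrices is again stochastic and irreducible, and we define $\pi$, $\Sigma$ and $\mathcal V$ as in Appendix~A. By Assumption~\ref{as:delay}, the ratio $\varphi^X_{ij}(X_j)/\varphi^X_{ij}(X_j^*)$ lies between $1$ and $X_j/X_j^*$. Its image under $\Phi$ is therefore at most $\Phi(X_j/X_j^*)$. Jensen's inequality gives
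\[
\sum_i\pi_i\Phi(u_i(t))\le\Sigma_d(t):=\sum_{i,j,X}\pi_iP^X_{ij}\int\Phi\Big(\frac{X_j(t-s)}{X_j^*}\Big)\,d\eta^X_{ij}(s).
\]
Following McCluskey~\cite{McC}, we introduce the nonnegative functional
\[
H(t)=\sum_{i,j,X}\pi_iP^X_{ij}\int\!\!\int_{t-s}^{t}\Phi\Big(\frac{X_j(t')}{X_j^*}\Big)\,dt'\,d\eta^X_{ij}(s),
\]
which satisfies $\dot H=\Sigma-\Sigma_d$. The first inequality in~\eqref{eq:Vdot} does not depend on the coupling. Hence
\[
\ddt(\mathcal V+H)\le-\sum_j\pi_jW_j\qquad\text{for } t\ge t_0 .
\]
It follows that $\mathcal V$ is bounded and each $W_j$ is integrable on $[t_0,\infty)$. The state is bounded and has a bounded derivative for $t>0$, so $\lambda$ is uniformly continuous on $[t_0,\infty)$. The compactness, convergence and uniqueness arguments in the proof of Theorem~\ref{th:main} now apply unchanged.
\hfill$\blacksquare$

\begin{remark}
For a single SIRS group with $\varphi(w)=w$ and transmission from $I$ only, Theorem~\ref{th:delay} gives convergence to the endemic equilibrium for every $\Ro>1$, every bounded delay distribution and every rate of loss of immunity. This removes the restriction imposed in~\cite{NEM}.
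\end{remark}

\begin{thebibliography}{99}

\bibitem{LY} A. Lajmanovich and J. A. Yorke, ``A deterministic model for gonorrhea in a nonhomogeneous population,'' \emph{Math. Biosci.}, vol.~28, pp.~221--236, 1976.

\bibitem{HT} H. W. Hethcote and H. R. Thieme, ``Stability of the endemic equilibrium in epidemic models with subpopulations,'' \emph{Math. Biosci.}, vol.~75, pp.~205--227, 1985.

\bibitem{Thieme} H. R. Thieme, ``Local stability in epidemic models for heterogeneous populations,'' in \emph{Mathematics in Biology and Medicine}, Lecture Notes in Biomathematics, vol.~57. Springer, 1985.

\bibitem{GLS06} H. Guo, M. Y. Li, and Z. Shuai, ``Global stability of the endemic equilibrium of multigroup SIR epidemic models,'' \emph{Can. Appl. Math. Q.}, vol.~14, pp.~259--284, 2006.

\bibitem{GLS08} H. Guo, M. Y. Li, and Z. Shuai, ``A graph-theoretic approach to the method of global Lyapunov functions,'' \emph{Proc. Amer. Math. Soc.}, vol.~136, pp.~2793--2802, 2008.

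\bibitem{LHL} W. M. Liu, H. W. Hethcote, and S. A. Levin, ``Dynamical behavior of epidemiological models with nonlinear incidence rates,'' \emph{J. Math. Biol.}, vol.~25, pp.~359--380, 1987.

\bibitem{LMV} M. Y. Li, J. S. Muldowney, and P. van den Driessche, ``Global stability of SEIRS models in epidemiology,'' \emph{Can. Appl. Math. Q.}, vol.~7, pp.~409--425, 1999.

\bibitem{CY} Y. Cheng and X. Yang, ``On the global stability of SEIRS models in epidemiology,'' \emph{Can. Appl. Math. Q.}, vol.~20, pp.~115--133, 2012.

\bibitem{LL} G. Lu and Z. Lu, ``Geometric approach to global asymptotic stability for the SEIRS models in epidemiology,'' \emph{Nonlinear Anal. Real World Appl.}, vol.~36, pp.~20--43, 2017.

\bibitem{MEK} Y. Muroya, Y. Enatsu, and T. Kuniya, ``Global stability for a multi-group SIRS epidemic model with varying population sizes,'' \emph{Nonlinear Anal. Real World Appl.}, vol.~14, pp.~1693--1704, 2013.

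\bibitem{MK} Y. Muroya and T. Kuniya, ``Further stability analysis for a multi-group SIRS epidemic model with varying total population size,'' \emph{Appl. Math. Lett.}, vol.~38, pp.~73--78, 2014.

\bibitem{NEM} Y. Nakata, Y. Enatsu, and Y. Muroya, ``On the global stability of an SIRS epidemic model with distributed delays,'' \emph{Discrete Contin. Dyn. Syst.}, Supplement, pp.~1119--1128, 2011.

\bibitem{KDL} A. Kasis, E. Devane, and I. Lestas, ``Primary frequency regulation with load-side participation: stability and optimality,'' arXiv:1602.02800, 2016.

\bibitem{KW} A. Korobeinikov and G. C. Wake, ``Lyapunov functions and global stability for SIR, SIRS, and SIS epidemiological models,'' \emph{Appl. Math. Lett.}, vol.~15, pp.~955--960, 2002.

\bibitem{Willems} J. C. Willems, ``Dissipative dynamical systems, part I: general theory,'' \emph{Arch. Ration. Mech. Anal.}, vol.~45, pp.~321--351, 1972.

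\bibitem{Khalil} H. K. Khalil, \emph{Nonlinear Systems}, 3rd ed. Prentice Hall, 2002.

\bibitem{vdDW} P. van den Driessche and J. Watmough, ``Reproduction numbers and sub-threshold endemic equilibria for compartmental models of disease transmission,'' \emph{Math. Biosci.}, vol.~180, pp.~29--48, 2002.

\bibitem{HSV} H. W. Hethcote, H. W. Stech, and P. van den Driessche, ``Nonlinear oscillations in epidemic models,'' \emph{SIAM J. Appl. Math.}, vol.~40, pp.~1--9, 1981.

\bibitem{RT} G. R\"ost and T. Tekeli, ``Stability and oscillations in multistage SIS models depend on the number of stages,'' \emph{Appl. Math. Comput.}, vol.~380, art.~125259, 2020.

\bibitem{McC} C. C. McCluskey, ``Complete global stability for an SIR epidemic model with delay --- distributed or discrete,'' \emph{Nonlinear Anal. Real World Appl.}, vol.~11, pp.~55--59, 2010.

\end{thebibliography}
\end{document}
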